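\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\ol}{\overline}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The optimal exponent of wild monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a three-point $G$-cover over a complete discretely valued field of
mixed characteristic $(0,p)$ with algebraically closed residue field. Suppose
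that a $p$-Sylow subgroup $P$ of $G$ is cyclic of order $p^n$ and that the
center of $G$ has order prime to $p$. Obus showed that the wild monodromy group
of the cover is killed by $p^{n-1}$. We show that it is abelian and killed by
$p^2$, and even by $p$ unless $m=|N_G(P)/Z_G(P)|$ equals $p-1$. The resulting
bound is optimal for every $p$, $n$ and $m$. We also bound the order of the
group independently of $n$, treat groups with arbitrary center, and prove that
the stable reduction is monotonic.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the amount of wild ramification that a three-point
cover needs in order to acquire stable reduction. When the Galois group has a
cyclic $p$-Sylow subgroup, we show that this amount does not grow with the size
of that subgroup.

Let $K$ be a complete discretely valued field of characteristic $0$ whose
residue field $k$ is algebraically closed of characteristic $p$. Let
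$f\colon Y\to X=\PP^1$ be a $G$-Galois cover, defined over $K$ together with its
$G$-action, and branched exactly at $0$, $1$ and $\infty$. There is a smallest
extension $K^{st}/K$ over which $f$ has a stable model. It is Galois, and the
$p$-Sylow subgroup $\Gamma_w$ of $\Gal(K^{st}/K)$ is the \emph{wild monodromy
group} of $f$.

Suppose that $G$ has a cyclic $p$-Sylow subgroup $P$ of order $p^n$, and put
$m_G=|N_G(P)/Z_G(P)|$, a divisor of $p-1$. When the center of $G$ has order
prime to $p$, Raynaud proved that $\Gamma_w$ is trivial if $n=1$
(\cite[Th\'eor\`eme 4.2.10]{Ra}), and Obus proved that $\Gamma_w$ has exponent
dividing $p^{n-1}$ for all $n$ (\cite[Theorem 1.1]{Ob}). Obus left open whether
this exponent occurs for $n\ge2$ (\cite[Remark 1.2(iii)]{Ob}). As far as we
know, his bound has remained the best general one. Stable models have been
computed from explicit equations for cyclic and $p$-solvable groups
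(\cite{CM}, \cite{Ob1}) and for many covers with $m_G=2$ (\cite{Ob2}). The last
paper contains an example with $p=5$, $n=3$ and $\Gamma_w\neq1$. Our main result
is as follows.

\begin{theorem}\label{Tmain}
Let $G$ be a finite group with a cyclic $p$-Sylow subgroup of order $p^n>1$.
Let $p^z$ be the largest power of $p$ dividing the order of the center of $G$,
and put
\[
\kappa=\begin{cases}1&\text{if }m_G<p-1,\\ 2&\text{if }m_G=p-1.\end{cases}
\]
Let $\Gamma_w$ be the wild monodromy group of a three-point $G$-cover defined
over $K$.
\begin{enumerate}
\item If $z=0$, then the exponent of $\Gamma_w$ divides $p^{\min(n-1,\kappa)}$.
\item For any $z$, the exponent of $\Gamma_w$ divides $p^{z+\kappa}$.
\item The group $\Gamma_w$ is abelian and can be generated by $32m_G$ elements.
\end{enumerate}
\end{theorem}

Neither bound on the exponent can be lowered.

\begin{theorem}\label{Tsharp}
Let $p$ be any prime.
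\begin{enumerate}
\item For every $n\ge2$ and every divisor $m$ of $p-1$, there is a cover as in
Theorem \ref{Tmain}, over a suitable $K$, with $z=0$, $m_G=m$, and $\Gamma_w$ of
exponent exactly $p^{\min(n-1,\kappa)}$.
\item For every $z\ge1$ (which forces $m_G=1$), there is such a cover with
$n=z+\kappa$ and $\Gamma_w$ of exponent exactly $p^{z+\kappa}$.
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item For $z=0$, the exponent $p^{n-1}$ therefore occurs precisely when $n\le2$,
or $n=3$ and $m_G=p-1$.
\item For $z=0$ we get $|\Gamma_w|\le p^{32\kappa m_G}$, so for each $p$ only
finitely many groups occur. The constant $32$ is crude, and we do not determine
the best bound on the number of generators.
\item We also show that the stable reduction of $f$ is monotonic (Theorem
\ref{Tmono}). This answers \cite[Question 2.22]{Ob} for three-point covers.
Monotonicity was known for the covers treated in \cite{Ob1} and \cite{Ob2}.
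\end{enumerate}
\end{remark}

Like Raynaud and Obus, we study the faithful action of $\Gamma_w$ on the stable
reduction $\ol Y\to\ol X$. If $z=0$, this action turns out to be trivial above
the subtree $S$ of $\ol X$ joining the original component to the \'etale tails.
Its exponent is then limited by how much the generic inertia group can shrink
after one leaves $S$. The main point is that it shrinks by a factor of at most
$p^\kappa$ (Proposition \ref{Pdrop}).

To prove this we attach a piecewise affine function $\delta_j$ on the dual tree
of $\ol X$ to each quotient of $P$. These functions are Kato's Swan conductors.
They are close relatives of the effective differents of \cite{Ob1}, and their
slopes play the role of the truncated effective invariants of \cite{Ob}. A
theorem of Wewers \cite{We2} shows that they differ by constants wherever they
are large. Where they are small, we use the Cartier operator to show that they
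are strictly decreasing. Integrality then forces $\delta_0$ to decrease at most
$m_G+1$ times as fast as $\delta_j$. The number $\kappa$ arises as
$\lceil (m_G+1)/(p-1)\rceil$.

\subsection{Section-by-section summary}
Section \ref{Sback} collects known facts on stable reduction and Swan
conductors. In \S\ref{Sdepth} we introduce the functions $\delta_j$ and prove
monotonicity. In \S\ref{Stails} we count the inseparable tails and bound the
drop in inertia. Parts (i) and (ii) of Theorem \ref{Tmain} are proved in
\S\ref{Sexp}, and part (iii) is completed in \S\ref{Sgen}. Appendix
\ref{Aexamples} contains the examples that prove Theorem \ref{Tsharp}.

\subsection{Notation and conventions}
We write $m=m_G$, normalize valuations by $v(p)=1$, and put
\[\lambda=\frac1{p-1},\qquad\text{so that}\qquad p\lambda=1+\lambda.\]
The fractional part of a real number $a$ is $\langle a\rangle$. The absolute
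Galois group of a field $F$ is $G_F$. The field $K_\infty$ is obtained from the
maximal tame extension of $K$ by adjoining all $p$-power roots of unity. Thus
$G_{K_\infty}$ acts on $\ol Y$ through a subgroup of $\Gamma_w$.

Analytic curves are Berkovich curves over the completion of $\ol K$. The letters
$\xi,\eta,\zeta$ denote points of type $2$. A point $\xi\in X^{\an}$ has a
smooth projective residue curve $\ol X_\xi$, whose closed points are the
\emph{directions} at $\xi$. The skeleton of the annulus $a<v(t)<b$ has length
$b-a$. Results of \cite{Ob} and \cite{We2} are numbered as in the arXiv
versions.

\section{Background material}\label{Sback}

\subsection{Groups with cyclic $p$-Sylow subgroups}\label{Sgroups}
Let $Q\le P$ be the subgroup of order $p$, and let $N$ be the largest normal
subgroup of $N_G(Q)$ of order prime to $p$. By
\cite[Lemma 2.1, Corollary 2.4]{Ob},
\[N_G(Q)/N\cong P\rtimes\ZZ/m,\qquad Z_G(Q)/N\cong P,\]
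and $\ZZ/m$ acts faithfully on $Q$. If $z>0$, then $m=1$ and $G=N\rtimes P$.

\subsection{Stable reduction}
We use the stable model of \cite[\S2.3]{Ob}, in which the ramification points
specialize to distinct smooth points of $\ol Y$. The group $\Gamma_w$ acts
faithfully on $\ol Y$ by $k$-automorphisms commuting with $G$
(\cite[Proposition 2.9]{Ob}). If $\ol Y$ is smooth, then $\Gamma_w$ embeds in
the center of $G$ (\cite[Proposition 4.2.2]{Ra}), and Theorem \ref{Tmain} holds.
\emph{From now on we assume that $\ol Y$ is not smooth.}

We view the dual graph of $\ol X$ as a finite tree $T\subset X^{\an}$. Its root
is the Gauss point $\xi_0$, which corresponds to the original component. Edges
are oriented \emph{outward}, that is, away from $\xi_0$, and $\xi\prec\xi'$
means that $\xi'$ lies outward from $\xi$. Each component of
$X^{\an}\setminus T$ is an open disk. Its preimage is a disjoint union of open
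disks, each containing at most one ramification point. The edge below a node $y$
of $\ol Y$ has length $|G_y|$ times the thickness of $y$, and this thickness
lies in the value group of $K^{st}$.

The inertia groups above a point $\xi\in X^{\an}$ are $p$-groups, and we write
$p^{r(\xi)}$ for their order. A \emph{tail} is a leaf $\xi\ne\xi_0$ of $T$. It
is a \emph{$p^j$-tail} if $r(\xi)=j$. It is \emph{\'etale} if $j=0$ and
\emph{inseparable} otherwise, and it is \emph{new} if no branch point
specializes to it. If $\ol V$ is a component of $\ol Y$ above a tail $\xi$, let
$\sigma_\xi$ be the last upper ramification jump, at a node, of the separable
part of $\ol V\to\ol X_\xi$. The \emph{weight} of an \'etale tail is
$\nu_\xi=\sigma_\xi-1$ if $\xi$ is new, and $\nu_\xi=\sigma_\xi$ otherwise.

The following facts are due to Raynaud \cite{Ra} and Obus. See
\cite[2.10--2.16, 2.20, 3.15 and 4.2]{Ob}.

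\begin{prop}\label{Pknown}\leavevmode
\begin{enumerate}
\item The inertia groups of the two components through a node $y$ of $\ol Y$ are
nested. The larger one is the inertia group along the corresponding open edge,
and $G_y$ is an extension of a cyclic group of order prime to $p$ by it. The
stabilizer of a smooth point of $\ol Y$ is cyclic.
\item A branch point of index $p^as$, with $p\nmid s$, specializes to a vertex
with $r=a$.
\item Every vertex with $r=0$ is a tail. The value of $r$ at a tail is smaller
than at the adjacent vertex.
\item Each $\sigma_\xi$ is a positive element of $\frac1m\ZZ$, and
$\sigma_\xi>1$ if $\xi$ is new.
\item \textup{(Vanishing cycles formula.)} The weights of the \'etale tails add
up to $1$.
\end{enumerate}
\end{prop}

In particular, there are between $1$ and $m$ \'etale tails. Let $S\subset T$ be
the union of the paths from $\xi_0$ to the \'etale tails. The \emph{foot} of a
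point of $X^{\an}$ is its image under the retraction onto $S$.

\subsection{Swan conductors}
Let $W\to Z$ be a cyclic cover of curves over $\ol K$ of $p$-power degree, let
$\psi$ be a character of its group, and let $\zeta\in Z^{\an}$. Kato's theory
(\cite{Ka1}, \cite{Ka2}; see \cite[\S3]{We2} and \cite[\S5]{OW}) defines the
\emph{depth} $\delta(\psi)\ge0$ of $\psi$ at $\zeta$. It is zero if $\psi$ is
trivial on the inertia group at $\zeta$. Otherwise it is the last upper
ramification break of $\psi$, it is positive, and the theory also gives a
nonzero meromorphic differential $\omega(\psi)$ on $\ol Z_\zeta$. These
invariants are functorial and compatible with unramified extensions, and
$\omega(\psi^a)=a\,\omega(\psi)$ for $p\nmid a$.

For example, suppose that $b$ is a constant with $0<v(b)<p\lambda$, and that the
function $u$ reduces at $\zeta$ to a function that is not a $p$th power. Then
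(\cite[\S5]{We2})
\begin{equation}\label{Eorderp}
y^p=1+bu\quad\text{has depth}\quad p\lambda-v(b).
\end{equation}

The next result is contained in \cite[Theorem 4.3]{We2}, which sharpens
inequalities of Hyodo \cite{Hy}.

\begin{prop}[Wewers]\label{Pwewers}\leavevmode
\begin{enumerate}
\item If $\delta(\psi^p)\ge\lambda$, then $\delta(\psi)=\delta(\psi^p)+1$. If
$\delta(\psi^p)\le\lambda$, then $\delta(\psi)\le1+\lambda$.
\item If $0<\delta(\psi)<1+\lambda$, then the Cartier operator sends
$\omega(\psi)$ to $0$ or to $\omega(\psi^p)$. Hence some power of it kills
$\omega(\psi)$.
\end{enumerate}
\end{prop}

We also need to know how the depth varies. For covers of disks this is in
\cite[\S5]{OW}. The argument is local, and we recall it.

\begin{prop}\label{Pslope}
The depth of $\psi$ is continuous and piecewise affine along segments joining
points of type $2$. Let $e$ be a direction at $\zeta$.
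\begin{enumerate}
\item If $\delta(\psi)>0$ at $\zeta$, it decreases in the direction $e$ at the
rate $\ord_e\omega(\psi)+1$. If $\delta(\psi)=0$ at $\zeta$, it increases at a
rate equal to the Swan conductor at $e$ of the reduction of $\psi$.
\item Suppose that $e$ points into an open disk $U$ whose preimage is a disjoint
union of open disks, each with at most one ramification point. If $U$ contains a
branch point, the rate in \textup{(i)} is $0$. If not, then along every path into
$U$ the depth decreases at rate $1$ until it reaches $0$, and $\psi$ splits over
an open subdisk exactly when the depth vanishes at its boundary.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $\psi$ is faithful. By semistable reduction, a segment can be
cut into finitely many pieces, each lying below an open annulus of $W^{\an}$
without ramification points. Let $0<v(u)<\epsilon$ be such an annulus, starting
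above $\zeta$ in a direction above $e$, and let $H$ be its stabilizer. If $H=1$,
the depth is zero there. Otherwise, for $1\ne h\in H$, the lower ramification
index along the skeleton is $i(h)=v(hu/u-1)=a_h+b_hv(u)$, and the depth is
$\sum_{h\neq1}i(h)+\max_{h\neq1}i(h)$. Lengths downstairs are $|H|$ times
lengths upstairs. So the depth at distance $\rho$ from $\zeta$ is $A+B\rho$,
where $(A,B)$ is the last upper break of $\psi$ for the rank two valuation
defined by $\zeta$ and $e$. If $\psi$ is unramified at $\zeta$, then $A=0$ and
$B$ is the classical Swan conductor. Otherwise
$(A,B)=(\delta(\psi),-\ord_e\omega(\psi)-1)$ by \cite[Corollary 4.6]{Ka2}; see
\cite[\S5]{OW}.

In (ii), let $u$ be a coordinate on a disk above $U$, centered at the
ramification point if there is one. Then $hu-u$ has exactly one zero if $U$
contains a branch point, and none otherwise. So either all $b_h$ are $0$ and
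$B=0$, or all $b_h$ are $-1$ and $B=-1$. In the second case the same argument
applies to each open subdisk of $U$, since its preimage is again a union of
disks.
\end{proof}

The following is the rank one case of a theorem of Young \cite{Yo} on radii of
convergence, restated in terms of depth.

\begin{lemma}\label{Lyoung}
Suppose that $\psi$ is the Kummer character of $y^{p^n}=g$, where $g$ is a unit
on an annulus with coordinate $t$. At a point of the skeleton,
$\delta(\psi)>\lambda$ if and only if $v(tg'/g)<n$, and in that case
$\delta(\psi)-\lambda=n-v(tg'/g)$.
\end{lemma}

\begin{proof}
Rescale so that $v(t)=0$ at the point, and take $t_0$ in a general residue
class. By Proposition \ref{Pslope}(ii), the Taylor series of $y$ at $t_0$
converges, within this class, exactly on $v(t-t_0)>\delta(\psi)$. We have
$y^{(i)}=u_iy$, where $u_1=g'/(p^ng)$ and $u_{i+1}=u_i'+u_1u_i$. If $v(u_1)<0$,
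then $v(u_i(t_0))=iv(u_1)$ for all $i$, and $\delta(\psi)=\lambda-v(u_1)$. If
$v(u_1)\ge0$, then all $v(u_i)\ge0$, and $\delta(\psi)\le\lambda$.
\end{proof}

\section{Depth functions and monotonicity}\label{Sdepth}

\subsection{The depth functions}
Consider the tower of $K$-curves
\[W=Y/N\longrightarrow Z=Y/Z_G(Q)\longrightarrow X'=Y/N_G(Q)\longrightarrow X.\]
Here $W\to Z$ is a $P$-cover and $Z\to X'$ is a $\ZZ/m$-cover. This tower will
take the place of Raynaud's auxiliary cover.

Suppose that $r(\xi)>0$. The points of $Y^{\an}$ above $\xi$ whose inertia group
contains $Q$ form one orbit under $N_G(Q)$, and their decomposition groups lie
in $N_G(Q)$. So they have a single image in $X'$, at which $X'\to X$ is a local
isomorphism. We call their images in $Z^{\an}$ the \emph{lifts} of $\xi$. As
$\xi$ varies, the lifts are exactly the points at which $W\to Z$ has nontrivial
inertia.

Fix a faithful character $\chi$ of $P$, and put $\chi_j=\chi^{p^j}$ for $j\ge0$.
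Let $\delta_j(\xi)$ be the depth of $\chi_j$ at a lift of $\xi$, and let
$\delta_j(\xi)=0$ if $r(\xi)=0$. Put $\Delta=\delta_0-\lambda$. By the
definitions and Proposition \ref{Pwewers}(i),
\begin{equation}\label{Ebasic}
\delta_j>0\iff r>j,\qquad\qquad
\delta_j>\lambda\iff\Delta>j\ \Longrightarrow\ \delta_j=\delta_0-j.
\end{equation}
In particular, $\Delta\le r$. For a direction $e$, let $s_j(e)$ be the rate at
which $\delta_j$ \emph{decreases} in that direction. We identify an edge of $T$
with its initial direction.

\begin{lemma}\label{Lslopes}
The function $\delta_j$ is continuous on $T$ and affine on each edge. On the
edge leading to a $p^j$-tail $\xi'$ we have $s_j=\sigma_{\xi'}$. At a point
$\xi\in T$ with $r(\xi)>j$, the following hold.
\begin{enumerate}
\item For every direction $e$, we have $s_j(e)\in\frac1m\ZZ$ and
$s_j(e)-s_0(e)\in\ZZ$.
\item Summing over all directions, $\sum_e(s_j(e)-1)=-2$.
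\item If $e$ leaves $T$, then $s_j(e)=0$ if $e$ points to a branch point, and
$s_j(e)=1$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta$ be a lift of $\xi$. The cover $\ol Z_\zeta\to\ol X_\xi\cong\PP^1$ is
Galois with group $H\le\ZZ/m$. The group $H$ acts on $\omega_j=\omega(\chi_j)$
through a character $\theta\colon H\to\FF_p^\times$ that does not depend on $j$.
Let $e'$ be a point of $\ol Z_\zeta$ above $e$, with ramification index $m_e$.
Lengths in the direction $e'$ are multiplied by $m_e$ in $X^{\an}$, so
\begin{equation}\label{Eord}
s_j(e)=(\ord_{e'}\omega_j+1)/m_e .
\end{equation}
Since $\omega_j/\omega_0$ is a function on $\ol X_\xi$, we get (i). Comparing
the degree of $\omega_j$ with the Hurwitz formula gives (ii). If $e$ leaves $T$,
the stabilizer of a direction of $Y^{\an}$ above $e$ is cyclic, so $m_e=1$, and
(iii) follows from Proposition \ref{Pslope}(ii).

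By (ii) and (iii), the slope does not change inside an edge. Continuity and the
formula $s_j=\sigma_{\xi'}$ follow by applying Proposition \ref{Pslope} to a
lift of the edge, because a tame extension multiplies upper jumps and lengths by
reciprocal factors.
\end{proof}

Let $e$ be an outward direction at a point of $T$ that is not an \'etale tail.
Write $\nu(e)\in[0,1]$ for the total weight of the \'etale tails in the open disk
into which $e$ points, and $b(e)\in\{0,1\}$ for the number of branch points in
this disk. Then
\begin{equation}\label{Es0}
s_0(e)=1+\nu(e)-b(e).
\end{equation}
Indeed, Lemma \ref{Lslopes} gives this when $e$ leaves $T$ or leads directly to
an \'etale tail. For any other edge, part (ii) of the lemma says that $s_0(e)-1$
is the sum of $s_0(e')-1$ over the outward directions $e'$ at the end of $e$. So
\eqref{Es0} follows by inward induction. Thus $0\le s_0(e)\le2$, and $\delta_0$
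is non-increasing outward.

\subsection{Monotonicity}
The last step of the next proof comes from Wewers's treatment of metacyclic
covers of multiplicative type (\cite[\S1]{We1}; see also \cite{Ob3}).

\begin{lemma}\label{Lnomax}
Let $\xi\in T$ satisfy $0<\delta_j(\xi)<1+\lambda$. Then no direction at $\xi$
has $s_j=0$, and some direction along $T$ has $s_j<0$.
\end{lemma}

\begin{proof}
Keep the notation of the previous proof. By Proposition \ref{Pwewers}(ii),
$\omega_j$ is killed by a power of the Cartier operator $\mathcal C$. So it has
no simple pole, and the first claim follows from \eqref{Eord}.

If the second claim fails, then all $s_j(e)$ are positive, so $\omega_j$ is
holomorphic. The last nonzero form in the sequence
$\omega_j,\mathcal C\omega_j,\dots$ is holomorphic and locally exact, and it
lies in the $\theta$-eigenspace because $\theta$ takes values in $\FF_p$. The
exact sequence $0\to\mathcal O\xrightarrow{F}\mathcal O\to d\mathcal O\to0$
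embeds $H^0(\ol Z_\zeta,d\mathcal O)$ equivariantly in
$H^1(\ol Z_\zeta,\mathcal O)$. Hence $H^1(\ol X_\xi,\mathcal L)\ne0$, where the
line bundle $\mathcal L$ is the $\theta$-eigensheaf in the direct image of
$\mathcal O_{\ol Z_\zeta}$.

Let $u\neq 0$ be a rational function on $\ol Z_\zeta$ in the
$\theta$-eigenspace. The form $\omega_j/u$ descends to $\ol X_\xi$, so
$\ord_{e'}(u)/m_e\equiv s_j(e)\equiv s_0(e)$ modulo $\ZZ$. Therefore
\[-\deg\mathcal L=\sum_e\langle\ord_{e'}(u)/m_e\rangle
=\sum_e\langle s_0(e)\rangle .\]
Let $\nu\le1$ be the total weight of the \'etale tails outward from $\xi$. By
\eqref{Es0}, the outward directions contribute at most $\nu$ to this sum, and
the inward direction, if there is one, contributes $\langle-\nu\rangle$. So
$\deg\mathcal L\ge-1$, and $H^1(\PP^1,\mathcal L)=0$. This is a contradiction.
\end{proof}

\begin{theorem}\label{Tmono}
Each $\delta_j$ is non-increasing outward on $T$. It is strictly decreasing
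where $0<\delta_j\le\lambda$, and $\delta_j(\xi_0)>\lambda$ unless $\delta_j$
vanishes on $T$. In particular, $r$ is non-increasing outward; that is, the
stable reduction is monotonic.
\end{theorem}

\begin{proof}
Suppose that $\delta_j$ increases along an edge $e$ starting at $\xi$. Since
$s_0(e)\ge0$, \eqref{Ebasic} gives $\Delta(\xi)\le j$. Let $T'$ consist of the
closed edge $e$ and the part of $T$ beyond it. On $T'$ we have $\Delta\le j$,
and so $\delta_j\le\lambda$. The maximum of $\delta_j$ on $T'$ is positive and
is not attained at $\xi$. It is therefore a local maximum on $T$, which
contradicts Lemma \ref{Lnomax}. This proves the first claim. The next two now
follow from Lemma \ref{Lnomax}, and the last from \eqref{Ebasic}.
\end{proof}

\section{Properties of the inseparable tails}\label{Stails}

We first show that $\Delta$ determines $r$ up to a bounded error.

\begin{prop}\label{Pkey}
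If $\xi\in T$ and $r(\xi)>j\ge0$, then $\Delta(\xi)>j-\kappa$.
\end{prop}

\begin{proof}
By \eqref{Ebasic} we may assume that $0<\delta_j(\xi)\le\lambda$. Since
$\delta_j(\xi_0)>\lambda$, there is a first point $\xi'$ on the path from
$\xi_0$ to $\xi$ at which $\delta_j=\lambda$, and $\Delta(\xi')=j$. Between
$\xi'$ and $\xi$ we have $s_j>0$, so $s_j\ge1/m$. As $s_0\le2$ and $s_0-s_j$ is
an integer, we also have $s_0-s_j\le1$. Hence $s_0\le(m+1)s_j$. Integrating from
$\xi'$ to $\xi$ gives
\[j-\Delta(\xi)\le(m+1)\bigl(\lambda-\delta_j(\xi)\bigr)
<\frac{m+1}{p-1}\le\kappa.\qedhere\]
\end{proof}

Fix $j\ge1$. For a direction $e$ at a point of $T$ with $r>j$, put
$d_j(e)=s_j(e)-s_0(e)\in\ZZ$. By Lemma \ref{Lslopes}, $d_j$ vanishes in
directions leaving $T$, and its sum over all directions at a point is zero. Let
$E_j$ be the set of edges going from a vertex with $r>j$ to a vertex with
$r\le j$. Using monotonicity and inward induction, we obtain
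\begin{equation}\label{Eflow}
d_j(e)=\sum_{e'\in E_j,\ e'\succeq e}d_j(e'),\qquad\qquad
\sum_{e'\in E_j}d_j(e')=0,
\end{equation}
where $e$ is any edge starting at a vertex with $r>j$.

\begin{lemma}\label{Ldefect}
Let $e\in E_j$. Then $d_j(e)\ge-1$, and equality is possible only if $e$ lies in
$S$ and $b(e)=0$. If $e$ leads to a $p^j$-tail, then $d_j(e)\ge1$.
\end{lemma}

\begin{proof}
We have $s_j(e)>0$. By \eqref{Es0}, $s_0(e)\le2$, and $s_0(e)\le1$ unless
$\nu(e)>0$ and $b(e)=0$. This gives the first claim. If $e$ leads to a
$p^j$-tail $\xi$, then $d_j(e)$ equals $\sigma_\xi-1$ if $\xi$ is new and
$\sigma_\xi$ otherwise. It is positive by Proposition \ref{Pknown}(iv).
\end{proof}

We call an edge $e\in E_j$ \emph{deficient} if $d_j(e)=-1$. The next result
replaces the bound $p^j-1$ of \cite[Proposition 4.6]{Ob} by $m$.

\begin{prop}\label{Pcount}
For $j\ge1$, the number of $p^j$-tails is at most the number of deficient edges
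in $E_j$, and this is at most $m$. Every new $p^j$-tail $\xi$ satisfies
$\sigma_\xi-1\in\{1,\dots,m\}$.
\end{prop}

\begin{proof}
No edge of $E_j$ lies outward from another, and there are at most $m$ \'etale
tails. So at most $m$ edges of $E_j$ lie in $S$. The edge leading to a
$p^j$-tail belongs to $E_j$, by Proposition \ref{Pknown}(iii). Now apply Lemma
\ref{Ldefect} to the second equation of \eqref{Eflow}.
\end{proof}

\begin{prop}\label{Pdrop}
Let $\xi$ be a vertex of $T$ with foot $\eta$. Then $r(\eta)-r(\xi)\le\kappa$.
If $\xi$ is an inseparable tail, then $\Delta(\eta)\le r(\xi)$.
\end{prop}

\begin{proof}
Suppose that $\xi$ is a $p^j$-tail with $j\ge1$, and let $e$ be the first edge
from $\eta$ toward $\xi$. Then $r(\eta)>j$, and no edge $e'\succeq e$ lies in
$S$. By \eqref{Eflow} and Lemma \ref{Ldefect}, $d_j(e)\ge1$. So
$\delta_j-\delta_0$ is not constant near $\eta$, and \eqref{Ebasic} gives
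$\Delta(\eta)\le j$. Proposition \ref{Pkey}, with $j+\kappa$ in place of $j$,
then gives $r(\eta)\le j+\kappa$.

Any other vertex outside $S$ has an inseparable tail with the same foot lying
outward from it. The claim for such a vertex follows by monotonicity.
\end{proof}

\section{Wild monodromy}

\subsection{The action on the stable reduction}
The last part of the following proof is the ramification argument of
\cite[\S4.2]{Ra} and \cite[Lemma 5.5]{Ob}. Proposition \ref{Pcount} lets us
apply it to all tails.

\begin{lemma}\label{Lbase}
The group $\Gamma_w$ acts trivially on $\ol X$.
\end{lemma}

\begin{proof}
For each $j\geq 0$ there are at most $m<p$ tails with $r=j$. So the $p$-group
$\Gamma_w$ fixes every tail, and hence every vertex and edge of $T$. It acts
trivially on the original component. On every other component that is not a new
tail it has two fixed points, so it acts trivially there as well.

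Suppose that $\gamma\in\Gamma_w$ acts nontrivially on a new tail $\ol X_\xi$. It
is then a translation of order $p$, with ramification jump $1$ at the node. Let
$y$ be a point above this node, and let $L/F$ be the separable extension of local
fields at $y$ whose last upper jump is $\sigma_\xi$. Put $H=\Gal(L/F)$. The
stabilizer of $y$ in $G\times\langle\gamma\rangle$ maps onto
$\langle\gamma\rangle$. Its image $\widetilde H$ in $\Aut(L)$ therefore contains
$H$ as a normal subgroup of index $p$.

Write $\widetilde H=\widetilde P\rtimes C$, with $\widetilde P$ a $p$-group and
$C\le H$ cyclic of order prime to $p$. The group $\widetilde P$ is abelian,
being a subquotient of $P\times\langle\gamma\rangle$. The subgroup $C^m$ of
$m$th powers acts trivially on $\widetilde P\cap H$ and on
$\widetilde P/(\widetilde P\cap H)$, and hence on $\widetilde P$. Applying the
Hasse--Arf theorem to the wild part of $\widetilde H/C^m$, we see that the upper
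jumps of $\widetilde H$ lie in $\frac1m\ZZ$.

Since $\sigma_\xi>1$, Herbrand's formula gives $\sigma_\xi-1=p(u-1)$ for an
upper jump $u$ of $\widetilde H$. So $p$ divides $m(\sigma_\xi-1)$. But
$m(\sigma_\xi-1)\in\{1,\dots,m\}$ if $\xi$ is \'etale, and
$\sigma_\xi-1\in\{1,\dots,m\}$ if $\xi$ is inseparable. As $m<p$, this is a
contradiction.
\end{proof}

For a vertex $\xi$, let $\Gamma_\xi$ be the group of automorphisms that
$\Gamma_w$ induces on the union of the components of $\ol Y$ above $\xi$.

\begin{lemma}\label{Lvertex}\leavevmode
\begin{enumerate}
\item The group $\Gamma_\xi$ is cyclic of order dividing $p^{n-r(\xi)}$. If
$r(\xi)=j>0$, an element of $\Gamma_w$ has the same order in $\Gamma_\xi$ as on
the reduction, at a lift of $\xi$, of the cover of $Z$ cut out by $\chi_j$.
\item If $\xi\prec\xi'$, then $\Gamma_\xi$ is the quotient of $\Gamma_{\xi'}$ by
a subgroup of order dividing $p^{r(\xi)-r(\xi')}$.
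\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ol V$ be a component above $\xi$, with decomposition group $D$ and inertia
group $I$. By Lemma \ref{Lbase}, an element of $\Gamma_w$ that preserves $\ol V$
acts on it through $\Aut(\ol V/\ol X_\xi)=D/I$. So it acts trivially on $\ol V$
if it fixes a general point $y\in\ol V$. Thus $\Gamma_\xi$ acts faithfully on
the fiber $Gy=G/I$, commuting with $G$, and so embeds in $N_G(I)/I$. Explicitly,
$\gamma y=gy$ for a $p$-element $g$ normalizing $I$, and the order of $\gamma$
in $\Gamma_\xi$ is the order of $g$ modulo $I$. If $Q\le I$, the $p$-group
$\langle g,I\rangle$ embeds in $Z_G(Q)/N=P$. This proves (i).

For (ii) we may assume that $\xi$ and $\xi'$ are adjacent. Suppose that $\gamma$
acts trivially above one of them. Then it fixes each node $y$ above the edge
between them. It therefore acts on the two components through $y$ by elements of
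$G_y/I$ and $G_y/I'$, where $I$ and $I'$ are the inertia groups above $\xi$ and
$\xi'$. By Proposition \ref{Pknown}(i) and monotonicity, the $p$-Sylow subgroups
of these two groups have orders $1$ and $p^{r(\xi)-r(\xi')}$.
\end{proof}

Since $\Gamma_w$ acts faithfully on $\ol Y$, we get an embedding
\begin{equation}\label{Eembed}
\Gamma_w\hookrightarrow\prod_{\xi\text{ a tail}}\Gamma_\xi .
\end{equation}
In particular, $\Gamma_w$ is abelian. The next lemma extends
\cite[Lemma 5.4]{Ob}, which treats elements preserving a component above the
tail.

\begin{lemma}\label{Letale}
If $z=0$, then $\Gamma_\xi=1$ for every vertex $\xi$ of $S$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lvertex}(ii), we may assume that $\xi$ is an \'etale tail. Suppose
that $\gamma$ is nontrivial in $\Gamma_\xi$, and take $\ol V$, $D$, $y$ and $g$
as in the proof of Lemma \ref{Lvertex}(i). Then $g\ne1$. The automorphism
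$g^{-1}\gamma$ fixes $y$, so it is the identity on $\ol V$. For $d\in D$ we get
$gdy=\gamma dy=d\gamma y=dgy$. Hence $g$ centralizes $D$. We may assume that
$Q\le D$. The abelian $p$-group $\langle g,Q\rangle$ is cyclic, so
$Q\le\langle g\rangle$. Thus $Q$ is central in $D$, and it is the only subgroup
of order $p$ in $D$.

It follows that the stabilizers of the nodes on $\ol V$ are abelian. By the
Hasse--Arf theorem, $\sigma_\xi\in\ZZ$. So $\nu_\xi=1$, and $\xi$ is the only
\'etale tail.

Now attach a subgroup of order $p$ to each component of $\ol Y$. For a component
above $\xi$ take the one in its decomposition group, and for any other component
take the one in its inertia group. This assignment is $G$-equivariant, and by
Proposition \ref{Pknown}(i) adjacent components receive the same subgroup. Since
$\ol Y$ is connected, $Q$ is normal in $G$. So $Z\to X$ is a $\ZZ/m$-cover. It
is unramified at the branch points of index divisible by $p$, because their
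inertia groups centralize $Q$. By Proposition \ref{Pknown}(ii) and (iii), there
is at most one other branch point. Hence $Z=X$, and $Q$ is central in $G$. This
contradicts $z=0$.
\end{proof}

\subsection{Proof of Theorem \ref{Tmain}(i) and (ii)}\label{Sexp}
Suppose that $z=0$. Let $\xi$ be a vertex outside $S$, with foot $\eta$. By
Lemmas \ref{Letale} and \ref{Lvertex}(ii), $|\Gamma_\xi|$ divides
$p^{r(\eta)-r(\xi)}$. We have $r(\eta)-r(\xi)\le\kappa$ by Proposition
\ref{Pdrop}, and $r(\eta)-r(\xi)\le n-1$ because $r(\xi)\ge1$. This proves (i).

Now suppose that $z\ge1$. If $z=n$, then (ii) follows from Lemma
\ref{Lvertex}(i), so let $z<n$. We have $G=N\rtimes P$, and the $p$-part $P_0$
of the center is the kernel of the action of $P$ on $N$. So $G/P_0$ has order
divisible by $p$ and center of order prime to $p$. In particular it is not
cyclic, and $Y/P_0\to X$ is a three-point cover. This cover has a quotient of
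degree $p$, so one of its branching indices is divisible by $p$, and it has bad
reduction.

Let $\xi$ be an \'etale tail for $Y/P_0\to X$. It is a vertex of $T$, because
the quotient of the stable model of $f$ by $P_0$ dominates the stable model of
$Y/P_0\to X$. By Lemma \ref{Letale} for the latter cover, $\Gamma_w$ preserves
each $P_0$-orbit on the components of $\ol Y$ above $\xi$. Hence $|\Gamma_\xi|$
divides $p^{z-r(\xi)}$.

Let $\eta$ be the foot of $\xi$. Let $\xi'$ be any vertex, and let $\eta'$ be
the last common point of the paths from $\xi_0$ to $\eta$ and to $\xi'$. We
claim that $r(\eta')-r(\xi')\le r(\xi)+\kappa$. If $\eta'=\eta$, this holds
because $r(\eta)\le r(\xi)+\kappa$. Otherwise $\eta'$ is the foot of $\xi'$,
since $m=1$ and so $S$ is a path, and the claim follows from Proposition
\ref{Pdrop}. By Lemma \ref{Lvertex}(ii), $\Gamma_{\eta'}$ is a quotient of
$\Gamma_\xi$, and $|\Gamma_{\xi'}|$ divides
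$p^{z-r(\xi)}p^{r(\xi)+\kappa}=p^{z+\kappa}$. \qed

\subsection{The number of generators}\label{Sgen}
The embedding \eqref{Eembed} does not suffice for Theorem \ref{Tmain}(iii),
because the number of tails can grow with $n$. We show that all but a bounded
number of them fall into families on which Galois acts in the same way.

Remove from $S$ its leaves, the points where it forks, and the paths from
$\xi_0$ to the three branch points. What remains is a union of at most $2m-1$
open segments, which we call \emph{arms}. The interior of each deficient edge
lies in an arm. On an arm $J$ the slope $s_0$ is constant, and $1<s_0\le2$.

The points with foot in $J$ form an open annulus $A$ without branch points, and
$r>0$ on $A\cap T$. By Proposition \ref{Pknown}(i), the inertia groups above
$A\cap T$ in a connected component of $f^{-1}(A)$ all contain the same subgroup
of order $p$. The components for which this subgroup is $Q$ determine a
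canonical section of $X'\to X$ over $A$. Let $B\subset Z^{\an}$ be a connected
component above this section. It is an annulus, and $B\to A$ is cyclic of some
degree $\ell\mid m$. Put $h=\ell s_0$. By \eqref{Eord} this is an integer, and
$\ell<h\le2\ell<2p$. So $p\mid h$ only when $h=p$, and then $\ell=p-1$.

\begin{lemma}\label{Lseries}
Let $J_1\subset J$ be a closed segment of positive length, with endpoints of type
$2$, on which $\Delta>0$. The closed subannulus of $B$ above $J_1$ has a
coordinate $t$ defined over $K_\infty$, in terms of which $W\to Z$ is given over
$K_\infty$ by $y^{p^n}=g$ with
\[g=c\,t^{a_0}g_1,\qquad \log g_1=\sum_{i\ne0}\frac{a_it^i}{i},\qquad
c\in K_\infty^\times,\quad a_0\in\ZZ .\]
Here $a_i=0$ unless $i\equiv h\pmod\ell$, and $c=1$ if $\ell>1$. We have
$g_1=\exp(\log g_1)$ wherever all terms of the series have valuation greater
than $\lambda$. Finally, suppose that the value of $\Delta$ at a point of $J_1$
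differs by at least $L$ from its values at both endpoints. Then at that point
\begin{equation}\label{Ecoeff}
v(a_ht^h)=n-\Delta,\qquad
v(a_it^i)\ge n-\Delta+\frac{L\,|i-h|}{h}\quad\text{for all }i.
\end{equation}
\end{lemma}

\begin{proof}
Let $D$ be the closed disk lying outward from $A$. It is stable under
$G_{K_\infty}$ by Lemma \ref{Lbase}. Replacing the coordinate $x$ on $X$ by
$1/x$ if necessary, we may assume that $A$ and $D$ lie in the closed unit disk.
Choose $x_0\in D(\ol K)$ and $\epsilon>0$. By Tate's theorem on traces
(\cite[\S3.2, Proposition 9]{Ta}), a finite Galois extension of $K_\infty$
containing $x_0$ has an element $b$ with $\Tr b=1$ and $v(b)>-\epsilon$. Then
$x_1=\Tr(bx_0)\in K_\infty$ lies in the disk obtained by enlarging $D$ by
$\epsilon$. For small $\epsilon$, the function $x-x_1$ is therefore a coordinate
on the closed subannulus of $A$ with skeleton $J_1$. Since $K_\infty$ has no
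tame extensions, we may take $t^\ell=x-x_1$.

Everything is defined over a finite extension $F\subset K_\infty$ of $K$
containing $\mu_{p^n}$. The ring of functions on a closed annulus is a principal
ideal domain, so the cover is given by $y^{p^n}=g$ for a unit $g$. The group of
units is $F^\times\times t^\ZZ\times U_+\times U_-$, where $U_\pm$ is the
$\ZZ_p$-module of series $1+\sum_{i>0}b_it^{\pm i}$ whose nonconstant terms have
positive valuation on the annulus. This gives the factorization of $g$. The
claim about $\exp$ is an identity of power series on each of $U_\pm$.

The group $\ZZ/\ell$ acts on the class of $g$ modulo $p^n$th powers through a
faithful character $\ZZ/\ell\to\ZZ_p^\times$, and it acts trivially on the
classes of $c$ and $t$. If $\ell>1$, we may therefore replace $g$ by the
component of $g_1$ in the corresponding eigenspace. In all cases the exponents
in $tg'/g=\sum_i a_it^i$ then lie in one class modulo $\ell$.

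By Lemma \ref{Lyoung}, $v(tg'/g)=n-\Delta$ along $J_1$. This is an affine
function of $v(t)$ with slope $h$, so $a_ht^h$ is a dominant term throughout.
Thus $v(a_it^i)-v(a_ht^h)$ is a nonnegative affine function of $v(t)$ with slope
$i-h$, which gives \eqref{Ecoeff}.
\end{proof}

\begin{lemma}\label{Llocate}
Let $j\ge1$, and let $\eta\in J$ satisfy $\Delta(\eta)=j$. Let $\tau$ be a
coordinate on $B$ near the lift of $\eta$, with $v(\tau)=0$ there. Suppose that
$\chi_j$ splits over the disk $v(\tau-1)>\rho$, where $0<\rho<\lambda$. Then
exactly one $p^j$-tail has foot $\eta$. It is the only point with foot $\eta$ at
which $\delta_j$ reaches $0$ at rate $2$, and it has a lift in the disk
$v(\tau-1)\ge\lambda-\rho$.
\end{lemma}

\begin{proof}
We have $\delta_j(\eta)=\lambda$. At $\eta$, the integer $d_j$ is $0$ in the
inward direction and at least $-1$ in the outward direction along $J$. By
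\eqref{Eflow} and Lemma \ref{Ldefect}, the numbers $d_j(e)$, for the edges
$e\in E_j$ outside $S$ with foot $\eta$, are nonnegative and have sum at most
$1$. Outside $S$ we have $s_0=1$ here. So, among the points with foot $\eta$,
the function $\delta_j$ decreases outward at rate $1$ until it vanishes, except
possibly along one path from $\eta$ to the end $\xi$ of an edge of $E_j$, on
which it decreases at rate $2$.

On the way from $\eta$ toward the image of $\tau=1$, the function $\delta_j$
vanishes within distance $\rho$. Hence the exceptional path exists, and it
follows this way for a length of at least $\lambda-\rho$. A tail
$\xi'\succeq\xi$ has $r(\xi')\le j$ by monotonicity and $r(\xi')\ge j$ by
Proposition \ref{Pdrop}. The edge leading to any $p^j$-tail lies in $E_j$ and
has $d_j\ge1$. So $\xi'=\xi$, and there is no other $p^j$-tail with foot $\eta$.
\end{proof}

We will check the hypothesis of this lemma by an elementary estimate. Put
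$\rho_p=1/p$ for odd $p$, and $\rho_2=3/4$, so that $\rho_p<\lambda$. Let
$v(\tau-1)>\rho_p$ and $w=\tau^p$. Then $v(w-1)>1$, and $v(w-1)>3/2$ if $p=2$.
Expanding the logarithm gives
\begin{equation}\label{Elog}
v(w-1-\log w)>2\ge1+\lambda .
\end{equation}

Call an integer $j$ \emph{regular} for $J$ if $j>5$ and
$[j-5,j+5]\subset\Delta(J)$. If there are such integers, we fix one segment
$J_1$ such that $\Delta(J_1)$ contains all these intervals, and we apply Lemma
\ref{Lseries} to it.

\begin{lemma}\label{Lregular}
Let $j$ be regular for $J$.
\begin{enumerate}
\item If $h\ne p$, then no deficient edge of $E_j$ lies in $J$.
\item If $h=p$, then there is a unique $p^j$-tail $\xi_{J,j}$ whose foot is the
point of $J$ with $\Delta=j$. Put
$F_J=K_\infty(p^{1/p},a_p^{1/p},c^{1/p^n})$. The kernel of
$G_{F_J}\to\Gamma_{\xi_{J,j}}$ is the same for all regular $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
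Consider the points where $\Delta=j-u$ with $0\le u\le\lambda$. Let $i\ne0,h$,
with $|i-h|=M\ell$. Then $|i|\le(M+2)(p-1)<p^{M+1}$, so $v(i)\le M$. By
\eqref{Ecoeff} and $h\le2\ell$,
\[v(a_it^i/i)\ge n-j+u+M\Bigl(\frac{5-u}2-1\Bigr)\ge n-j+\frac32>n-j+\lambda .\]
Also $v(a_0)\ge n-j$. Moreover $n\ge j+5$, because $\Delta\le r\le n$, and so
$v(a_ht^h/h)\ge n-j-1>\lambda$. Discarding $p^{n-j}$th powers, we find that the
cover cut out by $\chi_j$ is given on this subannulus, over $K_\infty$, by
\begin{equation}\label{Emodel}
y^{p^{n-j}}=c\exp(a_ht^h/h).
\end{equation}

Suppose that $h\ne p$. Then $p$ is odd and $p\nmid h$. Geometrically,
\eqref{Emodel} is a union of copies of a cover $y^p=\exp(bt^h)$ with
$v(bt^h)=1+u$. By \eqref{Eorderp}, $\delta_j=\lambda-u$ for $u<\lambda$. So
$\delta_j=\delta_0-j$ along $J$ until $\delta_j$ vanishes. This proves (i).

Suppose that $h=p$. Let $\tau$ be an $F_J$-multiple of $t$ with
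$\tau^p=w:=a_pt^p/p^{n-j}$. The circle $v(\tau)=0$ lies above the point with
$\Delta=j$. On this circle, \eqref{Emodel} is isomorphic over $F_J$ to a
disjoint union of copies of the cover
\[\mathcal E\colon\quad y^{p^3}=\exp(p^2\tau^p),\]
which does not depend on $j$. For $v(\tau-1)>\rho_p$ we have
\[\exp(p^2w)=\exp(p^2)\,\tau^{p^3}\exp\bigl(p^2(w-1-\log w)\bigr),\]
and the last factor is a $p^3$th power by \eqref{Elog}. So Lemma \ref{Llocate}
applies. It gives the tail $\xi_{J,j}$, and it describes the lifts of this tail
in terms of the depth of $\mathcal E$ alone. By Lemma \ref{Lvertex}(i), the
kernel in (ii) is the kernel of the action on the reduction of $\mathcal E$ at
these points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}\textup{(iii)}]
Let $J$ be an arm, with $\Delta(J)=(\Delta^-,\Delta^+)$. For each $j\ge1$, at
most one edge of $E_j$ lies in $J$. At the end of such an edge we have
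$j-2\le\Delta\le j$, by Proposition \ref{Pkey} and \eqref{Ebasic}. So
$\max(\Delta^-,0)\le j\le\Delta^++2$. If $j$ is not regular, then
$j\le\max(\Delta^-,0)+5$ or $j\ge\Delta^+-5$. This leaves at most $14$ values of
$j$. By Lemma \ref{Lregular}, each deficient edge with $j$ regular is matched
with a tail $\xi_{J,j}$. So Proposition \ref{Pcount} shows that at most
$14(2m-1)$ inseparable tails are not of the form $\xi_{J,j}$.

An arm with $h=p$ has $\nu=1/(p-1)$, so it ends at an \'etale tail. There are
thus at most $m$ such arms. Let $F$ be the compositum of $K_\infty$ and the
fields $F_J$. By \eqref{Eembed} and Lemma \ref{Lregular}(ii), the image of $G_F$
in $\Gamma_w$ embeds in a product of at most $m+14(2m-1)+m$ cyclic groups: one
for each \'etale tail, one for each tail counted above, and one for each arm
with $h=p$. The field $F$ is reached from the maximal tame extension of $K$ by
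at most $2m+3$ successive procyclic extensions. So the abelian group $\Gamma_w$
can be generated by $32m-11$ elements.
\end{proof}

\appendix
\section{Examples with the largest exponent}\label{Aexamples}

In this appendix we prove Theorem \ref{Tsharp}. Let $K_0$ be the fraction field
of the Witt vectors of $k$. Our fields $K$ will be tame extensions of fields
$K_0(\mu_{p^n})$. So $K_\infty$ is always the same abelian extension of $K_0$.

\subsection{Two lemmas}
The argument for odd $p$ in the first lemma is taken from
\cite[Appendix A]{Ob}.

\begin{lemma}\label{Lnotpower}
If $p$ is odd, then neither $\exp(p)$ nor $1+p$ is a $p$th power in $K_\infty$.
If $p=2$, then $\sqrt{-3}$ is not a square in $K_\infty$.
\end{lemma}

\begin{proof}
An element $a\in K_0$ with $v(a-1)=1$ is not a $p$th power in $K_0$. For odd $p$,
the field $K_0(a^{1/p})$ is then not Galois over $K_0$, so it does not lie in
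$K_\infty$. For $p=2$, the quadratic subextensions of $K_\infty/K_0$ are
generated by the square roots of $-1$, $2$ and $-2$. Both elements
$a=\pm\sqrt{-3}=1+2\zeta_3^{\pm1}$ satisfy $v(a-1)=1$, and $2a$ has odd
valuation. The claim follows from Kummer theory.
\end{proof}

\begin{lemma}\label{Ldetect}
Consider a cover $y^p=cu$, where $c\in K_\infty^\times$ and $u$ is a function
defined over $K_\infty$. Let $\zeta$ be a point of the base at which
$v(u-1)\ge p\lambda$. Suppose that $G_{K_\infty}$ fixes $\zeta$ and acts
trivially on its residue curve. Then $G_{K_\infty}$ acts trivially on the
reduction of the cover at $\zeta$ if and only if $c$ is a $p$th power in
$K_\infty$.
\end{lemma}

\begin{proof}
If $c=1$, the reduction is a possibly split Artin--Schreier cover. It is
generated by the reduction of the Galois-invariant function
$(y-1)/(\zeta_p-1)$, so the action is trivial. The general cover is the twist of
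this one by the Kummer character of $c$, and the deck group acts faithfully on
the reduction.
\end{proof}

\subsection{A family of rigid covers}\label{Sfamily}
Fix $n\ge2$ and a divisor $m$ of $p-1$. We will see below that $m_G=m$. By
Dirichlet's theorem, there is a prime $q$ of order $m$ modulo $p$ such that
$p^n$ exactly divides $q^m-1$. Let $\alpha\in\FF_{q^m}^\times$ have order $p^n$.
We define a group $\Lambda$ and elements $A,B\in\Lambda$ as follows.
\begin{itemize}
\item If $m=1$, let $\Lambda$ be the affine group of $\FF_q$, and let
$A(u)=\alpha^pu$ and $B(u)=\alpha u+1$.
\item If $m\ge2$, let $\Lambda=GL_m(\FF_q)$, and let $A$ and $B$ be the
companion matrices of the minimal polynomials of $\alpha^p$ and $\alpha$. Both
have determinant $1$, and $A-B$ has rank one. So $A^{-1}B$ is a transvection.
\end{itemize}
Let $G=\langle A,B\rangle$, and let $f$ be the $G$-cover with monodromy
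$(A,A^{-1}B,B^{-1})$ at $(0,1,\infty)$. The cyclic group $\langle B\rangle$, of
order $p^n$, is a $p$-Sylow subgroup of $\Lambda$, and $m_G$ divides $m$. We
have $z=0$. This is clear for $m=1$. For $m\ge2$, an element of order $p$ acts
irreducibly on $\FF_q^m$, so it cannot commute with a transvection.

Any generating triple with product $1$ in the same conjugacy classes is
conjugate to ours under $\Lambda$. For $m=1$ this holds because $\Lambda$ is
doubly transitive on $\FF_q$. For $m\ge2$ it is Levelt's argument
(\cite[Theorem 3.5]{BH}). Given another pair $(A',B')$, choose $u\ne0$ such that
$u,A'u,\dots,A'^{m-2}u$ lie in the hyperplane $\ker(A'-B')$. Then
$u,\dots,A'^{m-1}u$ is a basis in which $A'$ and $B'$ are companion matrices.

The absolute Galois group of $K_0(\mu_{p^n})$ preserves the three conjugacy
classes, and its action on $G$-covers commutes with that of $\Aut(G)$. So the
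size of the Galois orbit of $f$ divides $|N_\Lambda(G)/G|$, which is prime to
$p$. The field of moduli $K$ of $f$ relative to $K_0(\mu_{p^n})$ is therefore a
tame extension of this field. It is a field of definition, because the
obstruction lies in $H^2(G_K,Z(G))$ (\cite{DD}) and $K$ has cohomological
dimension $1$. Note that $p^n$ does not divide the absolute ramification index
of $K$.

\begin{prop}\label{Pfamily}
For this cover, $m_G=m$. There is a unique new \'etale tail, and its weight is
$1/m$. At the last common point $\eta$ of the paths from $\xi_0$ to this tail
and to $0$, we have $\Delta(\eta)=n-1$. Finally, $\Gamma_w\ne1$.
\end{prop}

\begin{proof}
At the vertex to which a branch point of index $p^a>1$ specializes, we have
$\Delta=a$. Indeed, $\Delta\le r=a$ there, and $\delta_{a-1}\ge1+\lambda$ by
Lemmas \ref{Lslopes}(iii) and \ref{Lnomax}. Applying this to $\infty$ gives
$\Delta(\xi_0)=n$. Applying it to $0$ shows that $\Delta$ drops by $1$ along the
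path to $0$. By \eqref{Es0}, there is an \'etale tail in the residue class of
$0$, and it must be new. If $m=1$, it is the only \'etale tail.

If $m\ge2$, the branch point $1$ specializes to an \'etale tail, with invariant
$\sigma$, say. The representation $\FF_q^m$ defines a lisse sheaf on this tail
minus two points. At the specialization of $1$, its monodromy is a transvection.
At the node, the last ramification group has no invariants, so the Swan
conductor is $m\sigma$. By the Grothendieck--Ogg--Shafarevich formula, the
direct image of the sheaf on $\PP^1$ has Euler characteristic $(m-1)-m\sigma$.
Its $H^0$ and $H^2$ vanish, so $\sigma\ge1-1/m$. Every weight is at least
$1/m_G\ge1/m$. The vanishing cycles formula now shows that there is just one new
\'etale tail, that its weight is $1/m$, and that $m_G=m$.

In both cases $s_0=1/m$ between $\xi_0$ and $\eta$, and $s_0=0$ from $\eta$
toward $0$. So $\Delta(\eta)=n-1$, and the segment from $\xi_0$ to the vertex
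$\eta$ has length $m$. In its interior $\Delta>n-1$, so $r=n$. The stabilizers
of the nodes above this segment thus have order divisible by $p^n$. It follows
that $m/p^n$ lies in the value group of $K^{st}$. Hence $p$ divides
$[K^{st}:K]$.
\end{proof}

This proves Theorem \ref{Tsharp}(i) when $m<p-1$ or $n=2$. It remains to find an
element of order $p^2$ in $\Gamma_w$ when $m=p-1$ and $n\ge3$.

\subsection{Exponent $p^2$ for odd $p$}
Let $J$ be the arm from $\eta$ to the new \'etale tail. It has $s_0=p/(p-1)$, so
$\ell=p-1$ and $h=p$. Also $\Delta(J)=(-\lambda,n-1)$. Put $j=n-2\ge1$, and
apply Lemma \ref{Lseries} to the segment $|\Delta-j|\le7/8$. Let $w=a_pt^p/p^2$,
and let $\tau$ be a constant multiple of $t$ with $\tau^p=w$. On the circle
$v(\tau)=0$, which lies above the point with $\Delta=j$, we have
\[\log g=pw+p^2R,\qquad R=\sum_{i\ne p}\frac{b_i\tau^i}{i}.\]
The functions $w$ and $R$ are defined over $K_\infty$. The indices have the form
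$i=p\pm M(p-1)$ with $M\ge1$, and \eqref{Ecoeff} gives
\[v(b_i)\ge\frac78\cdot\frac{M(p-1)}p\ge\frac{7M}{12}>\lambda .\]
If $p\nmid M$, then $v(i)=0$. If $p\mid M$, then $v(i)\le1+M/p$, so
$v(pb_i/i)\ge M/4>\lambda$. Thus $v(pR)>\lambda$, and
\begin{equation}\label{Ebottom}
g=\exp(pw)\exp(pR)^p .
\end{equation}

On the disk $v(\tau-1)>1/p$ we have $v(\tau^i-1)>v(i)$ for all $i\ne0$, and so
$v(R(\tau)-R(1))>\lambda$. Together with \eqref{Elog}, this shows that
\[g(\tau)=g(1)\,\tau^{p^2}
\exp\Bigl(p(w-1-\log w)+p^2\bigl(R(\tau)-R(1)\bigr)\Bigr)\]
is geometrically a $p^2$th power on this disk. In other words, $\chi_j$ splits
there. By Lemma \ref{Llocate}, there is a $p^j$-tail $\xi$ with a lift $\zeta$
in the disk $v(\tau-1)\ge\lambda-1/p=\lambda/p$.

At $\zeta$ we have $v(w-1)\ge\lambda$. By \eqref{Ebottom}, the subcover of
$W\to Z$ of degree $p$ is therefore $y^p=\exp(p)\,u$, where $u=\exp(p(w-1))$
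satisfies $v(u-1)\ge p\lambda$ at $\zeta$. The pro-$p$ group $G_{K_\infty}$
fixes $\zeta$ and acts trivially on its residue curve, by Lemma \ref{Lbase} and
because $p\nmid m$. By Lemmas \ref{Lnotpower} and \ref{Ldetect}, some
$\gamma\in G_{K_\infty}$ acts nontrivially on the reduction of this subcover. It
then acts on the reduction of the $\ZZ/p^2$-cover cut out by $\chi_j$ as a
generator of the deck group. By Lemma \ref{Lvertex}(i), $\gamma$ has order $p^2$
in $\Gamma_\xi$.

\subsection{Exponent $4$ for $p=2$}\label{Stwo}
When $G=\FF_q\rtimes P$, the cover $W\to Z$ is pulled back from the cyclic cover
$Y/\FF_q\to X$, so the depth functions can be computed from the latter. For the
cover of \S\ref{Sfamily} with $p=2$, in the coordinate $u=(2-x)/x$, this cyclic
cover is
\begin{equation}\label{Etwo}
y^{2^n}=c(1-u^2),\qquad c\in K^\times .
\end{equation}
Let $n\ge3$. By Lemma \ref{Lyoung}, $\Delta=n-1-2\rho$ at the boundary of the
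disk $v(u)\ge\rho$, for $0<\rho<1$. So $s_0=2$ there, and by \eqref{Es0} the
\'etale tail lies in the disk $v(u)\ge1$. On this disk $v(u^2)\ge2=p\lambda$.
Lemmas \ref{Letale} and \ref{Ldetect} show that $c$ is a square in $K_\infty$.
The next lemma therefore completes the proof of Theorem \ref{Tsharp}(i).

\begin{lemma}\label{Lelliptic}
Suppose that $Y$ has the quotient $y^4=c(1-u^2)$ over $K$, and that $c$ is a
square in $K_\infty$. Then $\Gamma_w$ has an element of order $4$.
\end{lemma}

\begin{proof}
The functions $U=2(u+1)/y^2$ and $V=4(u+1)/y^3$ identify the quotient with the
elliptic curve $E\colon V^2=U^3+(4/c)U$. It has a point of order $3$ with
\[U^2=\frac4c\Bigl(\frac2{\sqrt3}-1\Bigr)=\frac{2(\sqrt3-1)^2}{c\sqrt3}.\]
The field $K_\infty$ contains $\sqrt3$, and $2$, $c$ and $\sqrt{-1}$ are squares
in it. By Lemma \ref{Lnotpower}, $U\notin K_\infty$. So some element of the
pro-$2$ group $G_{K_\infty}$ acts on $E[3]$ by a $2$-element of $SL_2(\FF_3)$
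other than $\pm1$, that is, with order $4$. This action factors through
$\Gamma_w$, because $E$ has semistable reduction over $K^{st}$.
\end{proof}

\subsection{Proof of Theorem \ref{Tsharp}(ii)}
Let $z\ge1$ and $n=z+\kappa$. We construct a cover with group
$\FF_q\rtimes\ZZ/p^n$, where $\ZZ/p^n$ acts through a character of order
$p^\kappa$, so that the center has order $p^z$. By the proof of Lemma
\ref{Lvertex}(i), it suffices to arrange that $G_{K_\infty}$ acts nontrivially,
above the \'etale tail, on the reduction of the quotient cover of degree $p$.

Suppose that $p=2$. Let $f'$ be the cover of \S\ref{Sfamily} with $2$-Sylow
subgroup of order $4$, and let $y^4=c(1-u^2)$ be its cyclic quotient. By Theorem
\ref{Tmain}(i) and Lemma \ref{Lelliptic}, $c$ is not a square in $K_\infty$.
Adjoin $\mu_{2^n}$ to the base field, and let $f$ be the compositum of $f'$ with
the cover \eqref{Etwo} for this value of $c$. As in \S\ref{Stwo}, the \'etale
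tail of $f$ lies in the disk $v(u)\ge1$. Now apply Lemma \ref{Ldetect}.

Suppose that $p$ is odd, and let $K=K_0(\mu_{p^n})$. Choose a prime
$q\equiv1\pmod p$ and an integer $a$ of order $p$ modulo $q$. The equations
\[y_1^p=1-x,\qquad y_2^q=\prod_{i=0}^{p-1}(y_1-\zeta_p^i)^{a^i}\]
define a three-point cover over $K$ with nonabelian group $\FF_q\rtimes\ZZ/p$.
Let $f$ be its compositum with $y^{p^n}=x^p(1-x)$, and put $x_0=p/(p+1)$. By
Lemma \ref{Lyoung}, $\Delta=n-1-2\rho$ at the boundary of the disk
$v(x-x_0)\ge1+\rho$, for $0<\rho<1/2$. So the \'etale tail lies in the disk
$v(x-x_0)\ge3/2$. On this disk $1-x=(1+p)^{-1}u$ with
$v(u-1)\ge3/2\ge p\lambda$. Lemmas \ref{Lnotpower} and \ref{Ldetect} finish the
proof. \qed

\end{document}
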